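\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\view}{\mathsf{View}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\begin{document}
\title{Secure Aggregation with User Dropouts:\\ A Short Proof of the Optimal Rate Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-round secure aggregation, a server computes the sum of the inputs of the users who answer in the first round. At least $U$ of the $K$ users answer in each round, and the server must learn nothing else, even with the help of $T$ users. Zhao and Sun proved that the task is impossible if $U\le T$, and that otherwise the optimal rates of the two rounds are $1$ and $1/(U-T)$. We give a short, self-contained proof of this theorem for all parameters and all finite fields. One application of the chain rule restates security as an equality of distributions, and after that no entropy is used. The scheme is secure because a change of the inputs can be absorbed by a translation of the keys. For the converse, we move a value from one user to another and count messages. This gives one inequality that contains both the impossibility and the second round bound. The same proof shows that the rate region is unchanged for every input distribution with full support.
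\end{abstract}

\section{Introduction}
A federated learning server needs the sum of the updates held by many users, but it should not see the individual updates. Secure aggregation protocols \cite{Bonawitz} deliver this sum even when some users disconnect along the way. Zhao and Sun \cite{ZhaoSun} posed the problem with information theoretic security and determined the least communication that it requires. The purpose of this paper is to derive their theorem from polynomial interpolation and the pigeonhole principle.

\subsection*{Secure Aggregation with User Dropouts}
Each of $K$ users has an input and a key. The keys may be correlated with one another, but they are independent of the inputs. In the first round every user sends a message, and the server announces the set $\cU_1$ of users whose messages arrived. In the second round these users send one more message, and those of a subset $\cU_2$ arrive. Both sets have at least $U$ members, and neither is known in advance. Two requirements are imposed.
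\begin{itemize}
\item {\it Correctness:} the messages that arrived determine the sum of the inputs over $\cU_1$.
\item {\it Security:} a server that sees every message, including the late ones, together with the inputs and keys of up to $T$ users, learns only that sum and those inputs.
\end{itemize}

\subsection*{Summary of Results}
We prove the full characterization of \cite{ZhaoSun}:
\begin{itemize}
\item if $U\le T$, no scheme meets both requirements;
\item if $U>T$, it is necessary and sufficient for each user to send $1$ symbol in the first round and $1/(U-T)$ symbols in the second, per input symbol.
\end{itemize}

The original scheme of \cite{ZhaoSun} prepares a separate secret sharing for each possible $\cU_1$. LightSecAgg, due to So et al.\ \cite{LightSecAgg}, improves on this by sharing each user's mask once and adding the shares. The simplest proof of the theorem previously known to us combines LightSecAgg with the converse of \cite{ZhaoSun}. Recent work on decentralized and hierarchical variants \cite{Decentralized, Hierarchical} also uses keys of this type and entropic converses. Our proof differs from that combination in three ways.

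First, the security of the scheme needs no analysis of the joint distribution of the keys. The earlier proofs \cite{ZhaoSun, LightSecAgg, Decentralized} use rank conditions on submatrices to obtain an independence lemma for the keys, and then evaluate a mutual information. We add one fixed polynomial to each random polynomial and observe that nothing visible to the server changes.

Second, the converse has no separate argument for $U\le T$. In \cite{ZhaoSun}, impossibility and the second round bound come from an auxiliary lemma and two different chains of entropy inequalities, with different survivor sets. We obtain both from one pigeonhole count, with the first round survivor sets $\{1,\dots,K\}$ and $\{1,\dots,K-1\}$ for all $U$ and $T$.

Third, both directions rest on the same elementary restatement of security (Lemma~\ref{lemma:view}), in which the input probabilities do not appear. The converse therefore no longer needs uniform or independent inputs.

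Several ingredients are not ours. The scheme is LightSecAgg, instantiated with the packed form \cite{FranklinYung} of Shamir's secret sharing \cite{Shamir}. Translating the randomness is the standard privacy argument for linear secret sharing \cite{KarchmerWigderson, CDN}, and our count is in the spirit of the bound on the share size of ramp schemes \cite{BlakleyMeadows, JacksonMartin}. The idea of applying security to one survivor set and correctness to another is from \cite{ZhaoSun}, and our first round bound is theirs in counting form. Our contribution is the unified converse and the reduction of the whole theorem to these elementary steps. No result of the cited works is assumed.

\section{Problem Statement}\label{sec:model}
We use the model of \cite{ZhaoSun}. Write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$, and $W_{\mathcal{A}}=(W_k)_{k\in\mathcal{A}}$ for a set $\mathcal{A}$ of users; other variables are indexed in the same way. Entropy is measured in $q$-ary units.

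The inputs $W_1,\dots,W_K$ are independent and uniform on $\F_q^L$, where $L\ge1$. The keys $Z_1,\dots,Z_K$ are discrete random variables, and $Z=Z_{[K]}$ is independent of $W=W_{[K]}$. User $k$ has a first round message $X_k\in\F_q^{L_X}$. For each $\cU_1\subseteq[K]$ with $k\in\cU_1$ and $|\cU_1|\ge U$, it also has a second round message $Y_k^{\cU_1}\in\F_q^{L_Y}$. All these messages are functions of $(W_k,Z_k)$. Whenever $\cU_2\subseteq\cU_1\subseteq[K]$, $|\cU_2|\ge U$, $\cT\subseteq[K]$ and $|\cT|\le T$, we require
\begin{align}
\mbox{[Correctness]}\qquad & H\Big(\sum_{k\in\cU_1}W_k \,\Big|\, X_{\cU_1},\,Y^{\cU_1}_{\cU_2}\Big)=0, \label{corr}\\
\mbox{[Security]}\qquad & I\Big(W;\,X_{[K]},\,Y^{\cU_1}_{\cU_1} \,\Big|\, \sum_{k\in\cU_1}W_k,\,W_{\cT},\,Z_{\cT}\Big)=0. \label{sec}
\end{align}
Call a value $z$ of $Z$ \emph{possible} if it has positive probability. Then (\ref{corr}) says that a decoder, which may depend on $\cU_1$ and $\cU_2$, returns the right sum for every input tuple $w$ and every possible $z$.

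A pair $(R_1,R_2)$ is achievable if some scheme, for some $L$, satisfies (\ref{corr}) and (\ref{sec}) with $L_X/L\le R_1$ and $L_Y/L\le R_2$. The optimal rate region $\mathcal{R}^*$ is the closure of the set of achievable pairs.

\section{Main Result: Optimal Rate Region}\label{sec:result}
\begin{theorem}[Zhao and Sun \cite{ZhaoSun}]\label{thm:main}
Let $1\le U\le K-1$ and $0\le T\le K-2$. Over every finite field $\F_q$,
\[
\mathcal{R}^*=
\begin{cases}
\emptyset & \mbox{if } U\le T,\\[2pt]
\big\{(R_1,R_2): R_1\ge1,\ R_2\ge\frac{1}{U-T}\big\} & \mbox{if } U>T.
\end{cases}
\]
\end{theorem}

The theorem is stated in \cite{ZhaoSun} for $T\ge1$; the case $T=0$ needs no extra work. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:con}. Both use the following reading of (\ref{sec}).

Fix $\cU_1$ and $\cT$. Let $\view(w,z)$ be the value of $\big(X_{[K]},Y^{\cU_1}_{\cU_1},Z_\cT\big)$ when the inputs are $w$ and the keys are $z$. Call two input tuples $w,w'$ \emph{equivalent} if they have the same sum over $\cU_1$ and agree on $\cT$.

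\begin{lemma}\label{lemma:view}
Constraint (\ref{sec}) holds for $(\cU_1,\cT)$ if and only if $\view(w,Z)$ and $\view(w',Z)$ have the same distribution for all equivalent $w,w'$.
\end{lemma}

{\it Proof:} Let $G=\big(\sum_{k\in\cU_1}W_k,\,W_\cT\big)$. Since $Z$ is independent of $(W,G)$, we have $I(W;Z_\cT\mid G)=0$. By the chain rule, the left side of (\ref{sec}) thus equals $I(W;\view(W,Z)\mid G)$. This is zero exactly when the distribution of the view given $W=w$ depends on $w$ only through the value of $G$. Every $w$ has positive probability, and by independence that distribution is the one of $\view(w,Z)$. \QED

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
The only algebraic fact we need is interpolation: over a field, exactly one polynomial of degree less than $n$ takes prescribed values at $n$ distinct points. The example shows the idea and is not used in the proof.

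\subsection{Example: $K=3$, $U=2$, $T=1$}
Over $\F_5$, draw three independent uniform polynomials $f_1,f_2,f_3$ of degree at most one. User $k$ receives the mask $f_k(0)$ and the shares $f_1(k),f_2(k),f_3(k)$. It first sends $W_k+f_k(0)$, and then $\sum_{i\in\cU_1}f_i(k)$. Two second round messages determine the line $\sum_{i\in\cU_1}f_i$, and hence the sum of the masks.

Suppose that $\cU_1=\{1,2,3\}$ and that User 1 colludes. Subtract $a$ from $W_2$ and add it to $W_3$. At the same time, add $a(1-x)$ to $f_2$ and subtract it from $f_3$. All messages stay the same, and so does the key of User 1. The new polynomials are as likely as the old ones, so the server cannot detect the change.

\subsection{General Proof for Arbitrary $K,U,T$}
Let $m=U-T\ge1$. Choose an integer $B$ with $q^B\ge K+m$, and put $L=Bm$ and $\F=\F_{q^B}$. Identify $\F_q^B$ with $\F$ as vector spaces over $\F_q$. Each input then lies in $\F^m$, and sums are preserved. Pick distinct points $\alpha_1,\dots,\alpha_K,\beta_1,\dots,\beta_m\in\F$, and write $f(\bbeta)=(f(\beta_1),\dots,f(\beta_m))$.

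\medskip
{\em Randomness Assignment:} Draw $f_1,\dots,f_K$ independently and uniformly from the polynomials over $\F$ of degree less than $U$, and set
\[
Z_k=\big(f_k(\bbeta),\ f_1(\alpha_k),\dots,f_K(\alpha_k)\big).
\]

{\em Message Generation:} User $k$ sends
\[
X_k=W_k+f_k(\bbeta),\qquad Y_k^{\cU_1}=\sum_{i\in\cU_1}f_i(\alpha_k).
\]

{\em Proof of Correctness:} The second round gives the server at least $U$ values of $f=\sum_{i\in\cU_1}f_i$. It interpolates $f$ and outputs $\sum_{k\in\cU_1}X_k-f(\bbeta)=\sum_{k\in\cU_1}W_k$.

\medskip
{\em Proof of Security:} Fix $\cU_1$, $\cT$ and equivalent tuples $w,w'$. For each $k$, let $g_k$ be the polynomial of degree less than $m+|\cT|\le U$ with
\[
g_k(\bbeta)=w_k-w'_k,\qquad g_k(\alpha_j)=0\ \mbox{ for all } j\in\cT .
\]
By equivalence, each $g_j$ with $j\in\cT$ vanishes at all these $m+|\cT|$ points, and so does $\sum_{k\in\cU_1}g_k$. Hence these polynomials are zero. Now replace $(w_k,f_k)$ by $(w'_k,f_k+g_k)$ for every $k$. The view does not change:
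\begin{itemize}
\item each $X_k$ is the same, because $w'_k+g_k(\bbeta)=w_k$;
\item each $Y_k^{\cU_1}$ is the same, because $\sum_{i\in\cU_1}g_i=0$;
\item each $Z_j$ with $j\in\cT$ is the same, because $g_j=0$ and $g_k(\alpha_j)=0$ for all $k$.
\end{itemize}
The $g_k$ are not random, so $(f_k+g_k)_{k\in[K]}$ is uniform, like $(f_k)_{k\in[K]}$. Therefore $\view(w,Z)$ and $\view(w',Z)$ have the same distribution, and Lemma~\ref{lemma:view} gives (\ref{sec}).

\medskip
{\em Rate Calculation:} We have $L_X=Bm=L$ and $L_Y=B$, so $\big(1,\frac1{U-T}\big)$ is achievable. \QED

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:con}
Consider any scheme that satisfies (\ref{corr}) and (\ref{sec}), and fix a possible key tuple $z$. Each bound comes from $q^L$ executions, indexed by $a\in\F_q^L$, in which the server must output $a$.

\subsection{Proof of $R_1\ge1$}
Run the scheme on inputs $(0,\dots,0,a)$ and keys $z$, with $\cU_1=[K]$ and $\cU_2=[K-1]$. The server outputs $a$, and the only received message that can vary with $a$ is $X_K$. So $X_K$ takes $q^L$ different values, and $L_X\ge L$. \QED

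\subsection{Proof of $\mathcal{R}^*=\emptyset$ for $U\le T$ and of $R_2\ge\frac1{U-T}$ for $U>T$}\label{sec:second}
Let $t=\min(U,T)$, so that $t\le K-2$. Consider the input tuples
\[
w^a=(0,\dots,0,a,-a),\qquad a\in\F_q^L .
\]
They are all equivalent for $\cU_1=[K]$ and $\cT=[t]$. The value $\view(w^0,z)$ has positive probability under $w^0$, and hence under every $w^a$ by Lemma~\ref{lemma:view}. So for each $a$ there is a possible key tuple $z^a$ with $\view(w^a,z^a)=\view(w^0,z)$. In particular, the pairs $(w^a,z^a)$ all give the same first round messages and the same keys to Users $1,\dots,t$.

Now run the scheme on $(w^a,z^a)$ with $\cU_1=[K-1]$ and $\cU_2=[U]$. User $K$ has dropped, so the server outputs $a$. The first round messages are chosen before $\cU_1$ is known, so they still do not vary with $a$. Neither do the second round messages of Users $1,\dots,t$, whose inputs and keys do not vary with $a$. The remaining $U-t$ second round messages must therefore take $q^L$ different joint values, which gives
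\begin{equation}
L\le(U-t)\,L_Y. \label{key}
\end{equation}
If $U\le T$, this reads $L\le0$, so no scheme exists. If $U>T$, it reads $L_Y/L\ge1/(U-T)$. The bounds pass to the closure, and Theorem~\ref{thm:main} is proved. \QED

\begin{remark}
A value passed between the last two users must stay hidden if both survive, and must be revealed if the last one drops. Only the second round messages of users outside the coalition can make this difference. The hypothesis $T\le K-2$ leaves two users to pass the value, and $U\le K-1$ allows one of them to drop.
\end{remark}

\section{Discussion}\label{sec:dis}
The proof of Theorem~\ref{thm:main} is complete. This section shows how it extends to two variants of the model.

\subsection*{Non-uniform and Dependent Inputs}
Apart from the independence of $W$ and $Z$, the proof uses only one property of the input distribution: every $w$ has positive probability. Theorem~\ref{thm:main} therefore holds for every joint distribution of the inputs with full support, whereas the converse of \cite{ZhaoSun} relies on uniformity. Thus, with zero error and zero leakage, knowing such a distribution cannot shorten the messages. A similar independence of the distribution is known in secret sharing \cite{Blundo} and in three-party computation \cite{Data}. The ``if'' direction of Lemma~\ref{lemma:view} needs no assumption on the support, so the scheme is secure for all input distributions, as is that of \cite{ZhaoSun}.

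\subsection*{Vanishing Error and Leakage}
Zhao and Sun note that, for uniform inputs, the region is the same if the left sides of (\ref{corr}) and (\ref{sec}) are only required to be at most $\epsilon=o(L)$. Our choice of sets gives this as well, with entropy in place of counting. Let $t=\min(U,T)$ and
\[
A=\sum_{k\in[K-1]}W_k,\qquad S=A+W_K,\qquad C=\big(S,W_{[t]},Z_{[t]}\big).
\]
Given $W_{[K-2]}$ and $Z$, the pair $(A,S)$ is a bijective image of $(W_{K-1},W_K)$ and hence is uniform. So $H(A\mid C)=L$, and
\[
L-\epsilon\ \le\ H\big(A\mid C,X_{[K]}\big)\ \le\ (U-t)L_Y+\epsilon .
\]
The left inequality is security for $\cU_1=[K]$ and $\cT=[t]$. The right one is correctness for $\cU_1=[K-1]$ and $\cU_2=[U]$, since $C$ determines $t$ of the $U$ second round messages. This is (\ref{key}) up to $2\epsilon$. Similarly, correctness for $\cU_1=[K]$ and $\cU_2=[K-1]$ gives $L=H\big(S\mid W_{[K-1]},Z_{[K-1]}\big)\le L_X+\epsilon$. Dividing by $L$ and letting $L\to\infty$ yields the same region.

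\section{Conclusion}
The optimal rate region of secure aggregation with user dropouts follows from comparing inputs that the server is not allowed to distinguish. Translating the keys makes such inputs look alike, which proves achievability. A dropout forces the server to tell them apart, which proves the impossibility for $U\le T$ and the second round bound at once.

\end{document}
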